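\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\diff}{diff}

\title{On Weyl sums and normality in Pisot bases for self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a non-atomic self-similar measure on $\R$, and let $\beta$ be a Pisot number that is multiplicatively independent of one of the contraction ratios. Algom, Baker, and Shmerkin showed that if $g$ is a $C^1$ diffeomorphism then $g(x)$ is normal in base $\beta$ for $\mu$-almost every $x$. We give a short, elementary proof of this theorem that does not use the scenery flow. The proof also shows that $(\beta^n g(x))_n$ is almost surely uniformly distributed modulo one, whether or not $\beta$ is Pisot.
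\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main result}
Fix a real number $\beta>1$ and consider the map
\[
T_\beta(x)=\beta x-\lfloor \beta x\rfloor,\qquad x\in\R.
\]
By the work of R\'enyi \cite{Renyi} and Parry \cite{Parry}, exactly one absolutely continuous probability measure on $[0,1]$ is invariant under $T_\beta$. It is known as the \emph{Parry measure}, and $x$ is said to be \emph{$\beta$-normal} if $\frac1N\sum_{n=1}^N\delta_{T_\beta^n x}$ converges weakly to it. For integer $\beta$ this is Borel's notion of normality. Lebesgue almost every number is $\beta$-normal, and one would like to know which singular measures share this property. A measure is called \emph{pointwise $\beta$-normal} if it gives full mass to the $\beta$-normal numbers.

The measures we study come from a \emph{self-similar IFS}, that is, a finite family of maps
\[
f_i(x)=s_i x+t_i,\qquad 0<|s_i|<1,\quad t_i\in\R,\quad i\in\mathcal A.
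\]
We fix a compact interval $J$ that every $f_i$ maps into itself. Given a probability vector $\mathbf p=(p_i)_{i\in\mathcal A}$ with all $p_i>0$, the associated \emph{self-similar measure} is the only Borel probability measure with
\[
\mu=\sum_{i\in\mathcal A}p_i\cdot f_i\mu .
\]
Here $f\mu$ stands for the image of $\mu$ under $f$. The measure $\mu$ is carried by $J$.

A \emph{Pisot number} is a real algebraic integer $\beta>1$ whose other conjugates lie in the open unit disc; the integers $2,3,\dots$ are included. The notation $s\not\sim\beta$ means that $\log|s|/\log\beta$ is irrational, and $\diff^1(\R)$ is the group of $C^1$ diffeomorphisms of $\R$. Our aim is to give a simple proof of the following result of Algom, Baker, and Shmerkin \cite[Theorem 1.1]{ABS}.

\begin{theorem}\label{thm:main}
Let $\mu$ be a non-atomic self-similar measure, defined by an IFS $\{f_i(x)=s_ix+t_i\}$ and a strictly positive probability vector. Suppose that $\beta$ is a Pisot number and that $s_i\not\sim\beta$ for at least one $i$. Then $g\mu$ is pointwise $\beta$-normal for every $g\in\diff^1(\R)$. In particular, so is $\mu$.
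\end{theorem}

The pieces $f_i(J)$ may overlap in any way, and the $s_i$ may have either sign. The Cantor--Lebesgue measure with $\beta=3$ shows that the arithmetic hypothesis cannot be dropped.

Results of this type go back to Cassels \cite{Cassels} and Schmidt \cite{Schmidt}, who treated the Cantor--Lebesgue measure in integer bases. Hochman and Shmerkin \cite{HS} obtained Theorem~\ref{thm:main} for orientation-preserving systems whose pieces have disjoint interiors, and Py\"or\"al\"a \cite{Pyorala} obtained it under the weak separation condition. We know of two proofs of the full statement. The original one \cite{ABS} disintegrates $\mu$ into strongly separated random measures, finds their scenery flow, and studies its spectrum. The second, by B\'ar\'any, K\"aenm\"aki, Py\"or\"al\"a, and Wu \cite{BKPW}, shows that $\mu$ itself is uniformly scaling, and also covers self-conformal measures. Both finish with the machinery of \cite{HS}, which involves ergodic fractal distributions, Marstrand's projection theorem, and a construction of resonant measures.

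For integer bases there is a more direct, Fourier-analytic approach. It was introduced by Hochman \cite{Hochman} to reprove Host's theorem, and he indicated how to adapt it to strongly separated self-similar measures. Baker \cite{Baker} combined it with a disintegration to treat systems with a single contraction ratio. Algom, Rodriguez Hertz, and Wang \cite{ARW} used a related argument, free of separation conditions, for measures whose Fourier transform vanishes at infinity. The difficulty in other bases, pointed out in the survey \cite{Algom}, is that $T_\beta^n x$ is no longer $\beta^n x$ modulo one. Fishbein \cite{Fishbein} applied Hochman's method directly to $T_\beta$-orbits and obtained Fourier decay, but also showed that in general such decay does not single out the Parry measure.

Let us describe our method and what it owes to these works. We keep the Fourier analysis away from $T_\beta$. In a first step we show that the Weyl sums of $\beta^n g(x)$ have cancellation, for any real $\beta>1$ satisfying the independence hypothesis. Replacing each term by a conditional expectation is an idea from \cite{HS,Hochman}, and conditioning in the symbolic space, which makes overlaps irrelevant, is taken from \cite{ARW}. The passage to high frequencies and the averaging of the Fourier transform over scales follow \cite{Hochman,Baker}. To these we add two observations. The diffeomorphism can be linearized at the typical point itself, at no cost. Also, since only an upper bound is needed, the distribution of the scales that occur need not be determined: it is dominated by that of a random walk on the circle. In a second step we recover the $T_\beta$-orbit from Weyl sums, by a volume estimate in a torus whose dimension is the degree of $\beta$. The Pisot property is used only there.

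\subsection{Statement of the main steps in the proof}
Write $e(t)=\exp(2\pi i t)$. The first step is the following.

\begin{theorem}\label{thm:weyl}
Let $\mu$ be as in Theorem~\ref{thm:main}, let $\beta>1$ be any real number such that $s_i\not\sim\beta$ for some $i$, and let $g\in\diff^1(\R)$. Then
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N e\big(\beta^n g(x)\big)=0\qquad\text{for $\mu$-almost every $x$.}
\]
\end{theorem}

Applied to the non-zero integer multiples of $g$, this shows that $(\beta^ng(x))_n$ is uniformly distributed modulo one for $\mu$-almost every $x$. We prove Theorem~\ref{thm:weyl} in Section~\ref{sec:weyl}. The second step concerns a single real number.

\begin{theorem}\label{thm:pisot}
Let $\beta$ be a Pisot number and let $x\in\R$. If
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N e(q\beta^n x)=0\qquad\text{for every }q\in\Z[\beta]\setminus\{0\},
\]
then $x$ is $\beta$-normal.
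\end{theorem}

We do not claim this criterion as new. The relation between normality in a Pisot base and the distribution of $\beta^nx$ modulo one was developed by Bertrand-Mathis \cite{BM86,BM96}. The last part of our proof is the normality criterion of Pyatetskii-Shapiro \cite{PS}; see also \cite{AKK} for its use with Pisot numbers. A complete proof is given in Section~\ref{sec:pisot}, and the two steps are combined in Section~\ref{sec:main}.

Besides the uniqueness of the Parry measure, we rely on two textbook facts. The first is \emph{Weyl's criterion}: a sequence $(z_n)$ in $\R^d$ equidistributes modulo $\Z^d$ if and only if $\frac1N\sum_{n=1}^N e(\langle h,z_n\rangle)\to0$ for all $h\in\Z^d\setminus\{0\}$. The second is the \emph{portmanteau theorem}: if probability measures $\nu_N$ converge weakly to $\nu$, then $\limsup\nu_N(F)\le\nu(F)$ for closed $F$, $\liminf\nu_N(U)\ge\nu(U)$ for open $U$, and $\int\psi\,d\nu_N\to\int\psi\,d\nu$ for bounded Borel $\psi$ that are continuous $\nu$-almost everywhere.

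\section{Proof of Theorem \ref{thm:weyl}}\label{sec:weyl}

\subsection{The random walk of scales}
We will use the following classical strong law twice.

\begin{Lemma}\label{lem:slln}
If $Z_1,Z_2,\dots$ are uniformly bounded complex random variables and $\E|Z_1+\dots+Z_N|^2=O(N)$, then $A_N:=\frac1N(Z_1+\dots+Z_N)\to0$ almost surely.
\end{Lemma}
\begin{proof}
Since $\E\sum_j|A_{j^2}|^2<\infty$, almost surely $A_{j^2}\to0$. For $j^2\le N<(j+1)^2$ we have $|A_N|\le|A_{j^2}|+O(1/j)$.
\end{proof}

Let $\omega=(\omega_1,\omega_2,\dots)$ be a sequence of independent symbols with law $\mathbf p$. Write $\omega|m=(\omega_1,\dots,\omega_m)$, and $f_u=f_{u_1}\circ\dots\circ f_{u_m}$ for a word $u\in\mathcal A^m$. The nested intervals $f_{\omega|m}(J)$ shrink to a point $X=X(\omega)$, whose law is $\mu$. Conditioned on $\omega|m=u$, the law of $X$ is $f_u\mu$. Set
\[
a_i=-\frac{\log|s_i|}{\log\beta}>0,\qquad S_m=a_{\omega_1}+\dots+a_{\omega_m},
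\]
so that $f_{\omega|m}$ has slope $\pm\beta^{-S_m}$. By hypothesis, some $a_i$ is irrational. This enters the proof only through the next lemma, which is a special case of a theorem of Robbins \cite{Robbins}.

\begin{Lemma}\label{lem:walk}
Almost surely, the fractional parts $\{S_m\}$ equidistribute in $[0,1]$.
\end{Lemma}
\begin{proof}
Let $h\in\Z\setminus\{0\}$ and $z=\sum_i p_i\,e(ha_i)$. Then $|z|\le1$. Moreover $z\ne1$, because the $p_i$ are positive and some $e(ha_i)\neq1$. For $l>m$ we have $\E\,e(h(S_l-S_m))=z^{l-m}$, and so
\[
\E\Big|\sum_{m=1}^N e(hS_m)\Big|^2=N+2\operatorname{Re}\sum_{m=1}^{N}\sum_{j=1}^{N-m}z^j\le N+\frac{4N}{|1-z|}.
\]
Now apply Lemma~\ref{lem:slln} and Weyl's criterion.
\end{proof}

Choose $L\in\N$ with $1/L\le a_i\le L$ for all $i$. For $n\geq1$ let $\tau(n)$ be the least $m$ such that $S_m\ge n$. Then
\begin{equation}\label{eq:tau}
1\le \tau(n)\le Ln,\qquad 0\le S_{\tau(n)}-n<L.
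\end{equation}
Put $\varphi_n=f_{\omega|\tau(n)}$, and let $\F_n$ be the $\sigma$-algebra generated by the word $\omega|\tau(n)$. These $\sigma$-algebras increase with $n$, and the atoms of each are finitely many cylinder sets. Hence, for every $\omega$ and every bounded continuous $\psi$,
\begin{equation}\label{eq:cond}
X\in\varphi_n(J),\qquad |\varphi_n(J)|\le\beta^{-n}|J|,\qquad \E\big(\psi(X)\mid\F_n\big)=\int\psi(\varphi_n(y))\,d\mu(y).
\end{equation}

\subsection{Estimating the Weyl sums}
Let $\widehat\mu(\xi)=\int e(\xi y)\,d\mu(y)$, and note that $|\widehat\mu|$ is continuous and even. Fix $k\in\N$, which will be sent to infinity at the very end, and define
\[
W_n=e\big(\beta^{n+k}g(X)\big),\qquad M_n=\E(W_n\mid\F_n).
\]

\begin{Claim}\label{claim:mart}
Almost surely, $\frac1N\sum_{n=1}^N(W_n-M_n)\to0$.
\end{Claim}
\begin{proof}
Let $Z_n=W_n-M_n$, so that $|Z_n|\le2$, and let $l>n$. By \eqref{eq:cond}, on each atom of $\F_l$ the function $W_n$ varies by at most $C\beta^{n-l}$, where $C=2\pi\beta^k|J|\max_J|g'|$. As $M_n$ is constant on these atoms,
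\[
|Z_n-\E(Z_n\mid\F_l)|\le C\beta^{n-l}.
\]
Since $Z_l$ is orthogonal to every $\F_l$-measurable function, it follows that $|\E(Z_n\overline{Z_l})|\le2C\beta^{n-l}$. Summing over $n$ and $l$ gives $\E|Z_1+\dots+Z_N|^2=O(N)$, and Lemma~\ref{lem:slln} applies.
\end{proof}

\begin{Claim}\label{claim:scales}
Almost surely,
\[
\limsup_{N\to\infty}\frac1N\sum_{n=1}^N|M_n|\le L\int_0^L\big|\widehat\mu\big(\beta^{k-t}g'(X)\big)\big|\,dt .
\]
\end{Claim}
\begin{proof}
Fix an $\omega$ for which $(\{S_m\})_m$ equidistributes. Then $X$ is a fixed number, and $H(t)=|\widehat\mu(\beta^{k-t}g'(X))|$ is a fixed continuous function. By \eqref{eq:cond} and the differentiability of $g$ at $X$, as $n\to\infty$ we have, uniformly in $y\in J$,
\[
g(\varphi_n(y))=g(X)+g'(X)\big(\varphi_n(y)-X\big)+o(\beta^{-n})
=c_n\pm\beta^{-S_{\tau(n)}}g'(X)\,y+o(\beta^{-n}),
\]
where $c_n\in\R$ and the sign do not depend on $y$. Inserting this in $M_n=\int e(\beta^{n+k}g(\varphi_n(y)))\,d\mu(y)$, we obtain
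\begin{equation}\label{eq:linear}
|M_n|=H\big(S_{\tau(n)}-n\big)+o(1).
\end{equation}

By \eqref{eq:tau}, for $n\le N$ we can write $S_{\tau(n)}-n=j+\{S_m\}$, with $m=\tau(n)\le LN$ and $j\in\{0,\dots,L-1\}$. The pair $(m,j)$ determines $n$, since $n=\lfloor S_m\rfloor-j$. As $H\ge0$, it follows that
\[
\frac1N\sum_{n=1}^N H\big(S_{\tau(n)}-n\big)\le\frac1N\sum_{m=1}^{LN}\sum_{j=0}^{L-1}H\big(j+\{S_m\}\big).
\]
By our choice of $\omega$, the right hand side tends to $L\int_0^LH(t)\,dt$. Together with \eqref{eq:linear} and Lemma~\ref{lem:walk}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
The sums $\sum_{n=1}^Ne(\beta^ng(X))$ and $\sum_{n=1}^NW_n$ differ by at most $2k$. So the two claims show that almost surely, for every $k\in\N$,
\begin{equation}\label{eq:final}
\limsup_{N\to\infty}\Big|\frac1N\sum_{n=1}^Ne\big(\beta^ng(X)\big)\Big|
\le L\int_0^L\big|\widehat\mu(R\beta^{-t})\big|\,dt
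\le\frac{L\beta^L}{\log\beta}\cdot\frac1R\int_0^R|\widehat\mu(\xi)|\,d\xi ,
\end{equation}
where $R=\beta^k|g'(X)|$ and we substituted $\xi=R\beta^{-t}$. Since $g'(X)\neq0$, we have $R\to\infty$ as $k\to\infty$. It remains to recall Wiener's lemma: by dominated convergence,
\[
\frac1R\int_0^R|\widehat\mu(\xi)|^2\,d\xi=\iint\int_0^1e\big(Ru(y-z)\big)\,du\,d\mu(y)\,d\mu(z)\longrightarrow(\mu\times\mu)(\{y=z\}),
\]
and the limit is $0$ because $\mu$ has no atoms. By the Cauchy--Schwarz inequality, the right hand side of \eqref{eq:final} tends to $0$ as $k\to\infty$. The left hand side does not depend on $k$, so it vanishes.
\end{proof}

\section{Proof of Theorem \ref{thm:pisot}}\label{sec:pisot}

Let $\beta=\beta_1,\beta_2,\dots,\beta_d$ be the conjugates of $\beta$. Put $v_j=(1,\beta_j,\dots,\beta_j^{d-1})\in\mathbb C^d$ and $v=v_1\in\R^d$. For $h\in\Z^d\setminus\{0\}$, the number $\langle h,v\rangle$ lies in $\Z[\beta]$, and it is non-zero because $\beta$ has degree $d$. Thus, by the hypothesis and Weyl's criterion,
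\begin{equation}\label{eq:torus}
\text{the sequence }(\beta^nx\,v)_{n\ge1}\text{ equidistributes modulo }\Z^d.
\end{equation}

\begin{Claim}\label{claim:freq}
There is a constant $C$ such that, for every compact interval $I$,
\[
\limsup_{N\to\infty}\frac1N\#\{1\le n\le N:\ T_\beta^nx\in I\}\le C|I|.
\]
\end{Claim}
\begin{proof}
The power sums of the conjugates of an algebraic integer are integers, so $\sum_{j=1}^d\beta_j^mv_j\in\Z^d$ for all $m\ge0$. In other words,
\[
\beta^mv\equiv w_m\pmod{\Z^d},\qquad\text{where }w_m:=-\sum_{j=2}^d\beta_j^mv_j\in\R^d.
\]
The real vectors $w_m$ lie in the complex span of $d-1$ vectors, and hence in a linear hyperplane $V\subset\R^d$ (if $d=1$ then $w_m=0$ and $V=\{0\}$). Since $\beta$ is Pisot, $\sum_m\|w_m\|<\infty$.

The digits $b_m=\lfloor\beta T_\beta^{m-1}x\rfloor$ form a bounded sequence of integers, and by induction $\beta^nx=T_\beta^nx+\sum_{m=1}^nb_m\beta^{n-m}$. Multiplying by $v$ gives
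\[
\beta^nx\,v\equiv(T_\beta^nx)\,v+\sum_{m=1}^nb_mw_{n-m}\pmod{\Z^d}.
\]
The last sum stays in a closed ball $B$ of $V$ that does not depend on $n$. So, whenever $T_\beta^nx\in I$, the point $\beta^nx\,v$ lies in $Iv+B$ modulo $\Z^d$. The set $Iv+B$ is a compact cylinder with base $B$ and height at most $\|v\|\,|I|$, so its volume is at most $C|I|$ with $C$ independent of $I$. Its image in $\R^d/\Z^d$ is therefore a closed set of Haar measure at most $C|I|$. The claim now follows from \eqref{eq:torus} and the portmanteau theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pisot}]
Let $\nu$ be a weak limit of $\frac1N\sum_{n=1}^N\delta_{T_\beta^nx}$ along a subsequence $N_j$. By Claim~\ref{claim:freq}, $\nu(U)\le C|U|$ for every bounded open interval $U$, so $\nu$ is absolutely continuous. In particular, the finitely many discontinuities of $T_\beta$ in $[0,1]$ form a $\nu$-null set. Hence, for $\psi\in C([0,1])$,
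\[
\int\psi\circ T_\beta\,d\nu=\lim_{j\to\infty}\frac1{N_j}\sum_{n=1}^{N_j}\psi(T_\beta^{n+1}x)=\int\psi\,d\nu .
\]
Thus $\nu$ is invariant and absolutely continuous, so it is the Parry measure. Since the space of probability measures on $[0,1]$ is compact and $\nu$ was an arbitrary limit point, $x$ is $\beta$-normal.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $g\in\diff^1(\R)$. For each $q$ in the countable set $\Z[\beta]\setminus\{0\}$, the map $qg$ is again in $\diff^1(\R)$, and we apply Theorem~\ref{thm:weyl} to it. We find that for $\mu$-almost every $x$, the number $g(x)$ satisfies the hypothesis of Theorem~\ref{thm:pisot}, and so is $\beta$-normal. That is, $g\mu$ is pointwise $\beta$-normal. Taking $g$ to be the identity gives the assertion about $\mu$. \qed

\end{document}
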